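\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Inn}{Inn}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\sst}{\subseteq}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}

\begin{document}

\noindent{\Large Classification of transposed Poisson structures on finitary incidence algebras}

\bigskip
\begin{center}
Claude\\
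Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\it Let $X$ be an arbitrary poset and $R$ an arbitrary commutative unital ring. We determine the $\frac12$-derivations and the transposed Poisson structures of the finitary incidence algebra $FI(X,R)$ with the commutator bracket. This extends a theorem of Kaygorodov and Khrypchenko on finite connected posets and fields of characteristic zero. It also corrects that theorem, which holds as stated exactly when the comparability graph of $X$ has no bridge. For a connected poset of any cardinality and a field $K$ of characteristic different from $2$, we then classify the transposed Poisson structures on $FI(X,K)$ up to isomorphism. To do so, we find all Lie automorphisms of $FI(X,K)$.}

\tableofcontents

\section*{Introduction}

Transposed Poisson algebras were defined by Bai, Bai, Guo and Wu \cite{BBGW}. They carry a commutative associative product and a Lie bracket, and each multiplication operator is a $\frac12$-derivation of the bracket in the sense of Filippov \cite{Fil}. Ferreira, Kaygorodov and Lopatkin \cite{FKL} turned this into a method for finding all transposed Poisson structures on a given Lie algebra. It has been applied to the complex Lie algebras of dimension $3$ in \cite{BFK}, and to upper triangular and full matrices in \cite{KKT}.

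The work closest to ours is that of Kaygorodov and Khrypchenko \cite{KK}; all our references to it concern the arXiv version. For a finite connected poset $X$ and a field $K$ of characteristic zero, they found the $\frac12$-derivations of the Lie algebra $I(X,K)$. Their main result \cite[Theorem 3.20]{KK} states that the transposed Poisson structures on $I(X,K)$ are exactly the sums of a structure of Poisson type, a mutational structure and a $\lb$-structure. We know of no later extension of this result. On the other hand, ordinary Poisson structures \cite{KKP} and Lie-type derivations \cite{KW} have been described on the finitary incidence algebras of arbitrary posets.

In this paper we remove all the hypotheses on the poset and on the coefficients. The poset may be disconnected and need not be locally finite, the coefficient ring may have $2$-torsion, and linear maps are not assumed to respect infinite sums. Theorem~\ref{half-der} decomposes every $\frac12$-derivation of $FI(X,R)$ into four summands. Three of them generalize those of \cite{KK}, and the fourth comes from $2$-torsion. Our first main result, Theorem~\ref{TP}, gives all the transposed Poisson structures on $FI(X,R)$.

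Theorem~\ref{TP} contains an equation linking the central part of the product with its $\lb$-part. This equation is missing from \cite{KK}, and we show in Proposition~\ref{failure} that both implications of \cite[Theorem 3.20]{KK} fail whenever a non-zero $\lb$-structure exists. In the last section we solve the equation for every connected poset and every field of characteristic different from $2$. The solutions form three families (Theorem~\ref{normal}), and our second main result, Theorem~\ref{iso}, decides when two of them are isomorphic. Its proof requires the Lie automorphisms of $FI(X,K)$. Fornaroli, Khrypchenko and Santulo \cite{FKS} found them for finite $X$, and Theorem~\ref{aut} extends their description to infinite $X$. We do not classify up to isomorphism in characteristic $2$ or for disconnected posets (see Remark~\ref{limits}). The paper ends with examples.

\section{Definitions and preliminaries}

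\subsection{Transposed Poisson algebras}
Throughout, $R$ is a commutative unital ring, and linear means $R$-linear.

\begin{defn}
Let $L$ be a Lie algebra over $R$. A linear map $\vf:L\to L$ is a \textit{$\frac12$-derivation} if
\begin{align}\label{hd}
2\vf([f,g])=[\vf(f),g]+[f,\vf(g)]\quad\text{for all }f,g\in L.
\end{align}
These maps form a module $\Dl(L)$. A \textit{transposed Poisson structure} on $L$ is a commutative associative bilinear product $\cdot$ such that $f\cdot-$ belongs to $\Dl(L)$ for all $f\in L$.
\end{defn}

An automorphism $\phi$ of $L$ \textit{carries} such a structure $\cdot$ to the structure $\cdot'$ given by $\phi(f)\cdot'\phi(g)=\phi(f\cdot g)$. In this case $\cdot$ and $\cdot'$ are called \textit{isomorphic}.

\subsection{Posets and finitary incidence algebras}
Let $X$ be a non-empty poset and $X^2_<=\{(x,y)\mid x<y\}$. For $p=(x,y)$ and $q=(u,v)$ in $X^2_<$ we write $q\preceq p$ if $x\le u<v\le y$. The \textit{finitary incidence algebra} $FI(X,R)$ of Khripchenko and Novikov \cite{KN} consists of the $R$-valued functions $f$ on $\{(x,y)\mid x\le y\}$ such that, for each $p\in X^2_<$, only finitely many $q\preceq p$ have $f(q)\ne0$. It is an associative algebra under
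\[
(fg)(x,y)=\sum_{x\le z\le y}f(x,z)g(z,y),
\]
with identity $\dl$. For locally finite $X$ it is the usual incidence algebra $I(X,R)$. From now on, $L$ denotes $FI(X,R)$ with the bracket $[f,g]=fg-gf$.

Let $e_{xy}$ be the indicator function of $(x,y)$, and put $e_x=e_{xx}$ and $e_p=e_{xy}$ for $p=(x,y)$. We have $L=D\oplus J$, where $D$ consists of the diagonal functions and $J$ of the functions with zero diagonal. Clearly $[L,L]\sst J$. The support of a non-zero element of $J$ has a $\preceq$-minimal pair. For $n\in J$, the series $\dl-n+n^2-\cdots$ terminates on each interval and defines an inverse of $\dl+n$ in $\dl+J$.

For $p=(x,y)\in X^2_<$ put
\[
\af_p(f)=f(x,x)-f(y,y),\qquad \pi_p(f)=(\af_p(f),f(p))\in R^2.
\]
Then
\begin{align}\label{bracket}
[f,g](p)=\af_p(f)g(p)-\af_p(g)f(p)+\sum_{x<z<y}\big(f(x,z)g(z,y)-g(x,z)f(z,y)\big).
\end{align}
In particular, $[d,g](p)=\af_p(d)g(p)$ for $d\in D$, and we obtain the familiar identity (cf.\ \cite{KW})
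\begin{align}\label{double}
[e_y,[e_x,f]]=-f(p)e_p.
\end{align}
It follows that the center of $L$ is $Z=\bigcap_p\ker\pi_p\sst D$.

The \textit{comparability graph} $\G$ of $X$ has vertex set $X$ and edge set $X^2_<$. Walks, cycles and connected components always refer to $\G$. Let $X^2_m$ be the set of $(x,y)\in X^2_<$ with $x$ minimal and $y$ maximal. Let $X^2_e$ be the set of \textit{bridges} of $\G$, that is, of edges lying on no cycle. A bridge lies on no triangle, so it is a maximal chain, and $X^2_e\sst X^2_m$. Maps defined on $X^2_m$ or $X^2_e$ are extended by zero to $X^2_<$.

\begin{rem}
For finite $X$, our $X^2_e$ is the set of extreme pairs of \cite{KK}, which is defined through the Hasse diagram. Indeed, a walk in $\G$ avoiding a maximal chain $x<y$ as an edge refines to a walk in the Hasse diagram that still avoids it.
\end{rem}

Fix a base point $u_0$ in each connected component. Let $\ve(f)\in Z$ be the central element that agrees with $f$ at all the pairs $(u_0,u_0)$. An element $f\in L$ is determined by $\ve(f)$ and the $\pi_p(f)$. If $X$ is connected, then $Z=R\dl$; in this case we regard $\ve$, and the $Z$-valued bilinear maps $\mu$ below, as $R$-valued.

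\begin{lem}\label{potential}
Let $\eta:X^2_<\to R$. There is $d\in D$ with $\af_p(d)=\eta(p)$ for all $p$ if and only if the signed sum of $\eta$ along every cycle is zero, where upward steps have sign $+$ and downward steps have sign $-$. There is then exactly one such $d$ with $\ve(d)=0$.
\end{lem}
\begin{proof}
The signed sum of $\af_p(d)$ along a cycle telescopes to $0$. Conversely, every closed walk splits into cycles and edges traversed back and forth. So we may define $-d(v,v)$ as the signed sum of $\eta$ along any walk from the base point to $v$. Uniqueness is clear.
\end{proof}

Every $r:X^2_e\to R$ satisfies the condition of Lemma~\ref{potential}. We denote the resulting element of $D\cap\ker\ve$ by $\sum_b r(b)h_b$. Every $c:X^2_m\to R$ is an element of $J$, denoted by $\sum_p c(p)e_p$. Both sums may be infinite. By \eqref{bracket},
\begin{align}\label{sums}
\Big[f,\sum_p c(p)e_p\Big]=\sum_p c(p)\af_p(f)e_p,\qquad
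\Big[\sum_b r(b)h_b,f\Big]=\sum_b r(b)f(b)e_b.
\end{align}
Taking for $f$ the diagonal indicator function of the minimal elements, we see that $\sum_p c(p)e_p\in[L,L]$.

\section{$\frac12$-derivations of the finitary incidence algebra}

\subsection{Four classes of $\frac12$-derivations}
The first three classes below are modelled on those of \cite{KK}. Cycles of $\G$ take the place of the chains and Hasse cycles used there. Cycles of $\G$ play a similar role in the work of Jia and Xiao \cite{JX} on commuting maps.

\begin{defn}
\begin{enumerate}
\item A linear map $\zeta:L\to Z$ with $2\zeta([L,L])=0$ is called \textit{central-valued}.
\item For $c:X^2_m\to R$ put $\psi_c(f)=[f,c]=\sum_p c(p)\af_p(f)e_p$.
\item Let $\sg:X^2_<\to R$ be constant on the edges of each cycle. Using Lemma~\ref{potential}, define $\vf_\sg$ by $\pi_p(\vf_\sg(f))=\sg(p)\pi_p(f)$ and $\ve(\vf_\sg(f))=0$.
\item For $\tau:X^2_e\to R$ with $2\tau=0$ put $\xi_\tau(f)=\sum_b\tau(b)f(b)h_b$.
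\end{enumerate}
\end{defn}

\begin{lem}\label{are-hd}
The maps $\zeta$, $\psi_c$, $\vf_\sg$ and $\xi_\tau$ belong to $\Dl(L)$.
\end{lem}
\begin{proof}
Both sides of \eqref{hd} vanish for $\zeta$. They also vanish for $\psi_c$, because it is a derivation that annihilates $[L,L]$. Since $\sg$ is constant on triangles, \eqref{bracket} gives $[\vf_\sg(f),g]=\vf_\sg([f,g])=[f,\vf_\sg(g)]$. Finally, $2\xi_\tau=0$, and by \eqref{sums}
\[
[\xi_\tau(f),g]+[f,\xi_\tau(g)]=\sum_b\tau(b)\big(f(b)g(b)-g(b)f(b)\big)e_b=0.\qedhere
\]
\end{proof}

\subsection{The decomposition theorem}

\begin{lem}\label{on-basis}
Let $\vf\in\Dl(L)$. There are $c:X^2_m\to R$, a map $\sg:X^2_<\to R$ constant on cycles, and elements $d_p\in D$ with $2d_p=0$, such that for all $d\in D$ and $p\in X^2_<$
\[
\vf(d)(p)=c(p)\af_p(d),\quad \af_p(\vf(d))=\sg(p)\af_p(d),\quad \vf(e_p)=\sg(p)e_p+d_p.
\]
\end{lem}
\begin{proof}
For $p=(x,y)$ put $c(p)=\vf(e_x)(p)$ and $\sg(p)=\vf(e_p)(p)$. Applying \eqref{hd} to $[d,e_x]=0$ and evaluating at $p$ gives the first equality.

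Let $w=\vf(e_p)$. Applying \eqref{hd} to $[d,e_p]=\af_p(d)e_p$, we get
\[
2\af_p(d)w-[d,w]=[\vf(d),e_p].
\]
The diagonal entries, with $d=e_x$, show that the diagonal part $d_p$ of $w$ satisfies $2d_p=0$. The entry at $(u,v)\in X^2_<$ reads
\[
\big(2\af_{xy}(d)-\af_{uv}(d)\big)w(u,v)=
\begin{cases}
\af_p(\vf(d)),&(u,v)=p,\\
c(u,x)\af_{ux}(d),&u<x,\ v=y,\\
-c(y,v)\af_{yv}(d),&u=x,\ v>y,\\
0,&\text{otherwise}.
\end{cases}
\]
The first case is the second equality of the lemma. In the second case, $d=e_y$ gives $w(u,v)=0$, and then $d=e_u$ gives $c(u,x)=0$. In the third case, $d=e_x$ gives $w(u,v)=0$, and then $d=e_v$ gives $c(y,v)=0$. In the last case there is $z\in\{u,v\}\setminus\{x,y\}$, and $d=e_z$ gives $w(u,v)=0$. This proves the third equality. Since $p$ was arbitrary, it also shows that $c$ vanishes outside $X^2_m$.

Finally, let $z$ be a vertex of a cycle and let $q,q'$ be the edges of the cycle at $z$. The signed sum of $\af_p(\vf(e_z))=\sg(p)\af_p(e_z)$ along the cycle is zero, and it equals $\pm(\sg(q)-\sg(q'))$. Hence $\sg$ is constant on the cycle.
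\end{proof}

\begin{lem}\label{central}
If $\zeta\in\Dl(L)$ maps $D$ and all the $e_p$ into $Z$, then $\zeta$ is central-valued.
\end{lem}
\begin{proof}
If $g\in D$ or $g=e_p$, then $2\zeta([g,f])=[g,\zeta(f)]$ for all $f\in L$. So, by \eqref{double}, for $p=(x,y)$
\[
-\zeta(f)(p)e_p=[e_y,[e_x,\zeta(f)]]=4\zeta([e_y,[e_x,f]])=-4f(p)\zeta(e_p)\in Z.
\]
Thus $\zeta(L)\sst D$. Then $\af_p(\zeta(f))e_p=[\zeta(f),e_p]=2\zeta([f,e_p])\in D$, whence $\af_p(\zeta(f))=0$. Therefore $\zeta(L)\sst Z$, and \eqref{hd} gives $2\zeta([L,L])=0$.
\end{proof}

\begin{thrm}\label{half-der}
Let $X$ be any poset and $R$ any commutative unital ring. The $\frac12$-derivations of $FI(X,R)$ are exactly the maps
\[
\vf=\psi_c+\vf_\sg+\xi_\tau+\zeta.
\]
The data $c,\sg,\tau,\zeta$ are uniquely determined by $\vf$. Namely, $\zeta=\ve\circ\vf$, and for all $f\in L$ and $p\in X^2_<$
\begin{align}\label{coord}
\pi_p(\vf(f))=\big(\sg(p)\af_p(f)+\tau(p)f(p),\ c(p)\af_p(f)+\sg(p)f(p)\big).
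\end{align}
\end{thrm}
\begin{proof}
Such a sum lies in $\Dl(L)$ by Lemma~\ref{are-hd}. It satisfies \eqref{coord} and $\zeta=\ve\circ\vf$ by definition, which implies uniqueness.

Given $\vf\in\Dl(L)$, take $c,\sg,d_p$ from Lemma~\ref{on-basis} and put $\vf'=\vf-\psi_c-\vf_\sg$. Then $\vf'(D)\sst Z$ and $\vf'(e_p)=d_p$. For $p\ne q$, the bracket $[e_p,e_q]$ is $0$ or $\pm e_r$ with $r\in X^2_<$. Hence
\[
0=2\vf'([e_p,e_q])=\af_q(d_p)e_q-\af_p(d_q)e_p,
\]
so $\af_q(d_p)=0$ for $q\ne p$. Put $\tau(p)=\af_p(d_p)$. Then $2\tau=0$, and $\tau(p)=0$ if $p$ lies on a cycle, by Lemma~\ref{potential}. Now $\zeta=\vf'-\xi_\tau$ satisfies the hypothesis of Lemma~\ref{central}.
\end{proof}

\section{Transposed Poisson structures on the finitary incidence algebra}

Consider maps
\begin{align}\label{data}
\nu:X^2_m\to R,\qquad \lb,\tau,\rho:X^2_e\to R\quad\text{with}\quad 2\tau=2\rho=0.
\end{align}
For $p\in X^2_<$, let $A_p$ be the module $R^2$ with basis $\bh=(1,0)$, $\be=(0,1)$ and the commutative product
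\begin{align}\label{Ap}
\bh\bh=\lb(p)\bh+\nu(p)\be,\quad \bh\be=\tau(p)\bh+\lb(p)\be,\quad \be\be=\rho(p)\bh+\tau(p)\be.
\end{align}
Products in $A_p$ have zero $\bh$-coordinate unless $p\in X^2_e$, and vanish unless $p\in X^2_m$. So the following makes sense.

\begin{defn}
The \textit{product associated with} $(\nu,\lb,\tau,\rho)$ is the commutative product $*$ on $L$ given by
\[
\pi_p(f*g)=\pi_p(f)\pi_p(g)\ \text{ in }A_p\text{ for all }p,\qquad \ve(f*g)=0.
\]
\end{defn}

Note that $Z*L=0$.

\begin{lem}\label{comm}
A commutative bilinear product $\cdot$ on $L$ has all its multiplication operators in $\Dl(L)$ if and only if
\begin{align}\label{product}
f\cdot g=f*g+\mu(f,g),
\end{align}
where $*$ is associated with some data \eqref{data} and $\mu:L\times L\to Z$ is symmetric and bilinear with $2\mu([L,L],L)=0$. These data and $\mu$ are unique.
\end{lem}
\begin{proof}
Comparing \eqref{Ap} with \eqref{coord}, we see that $f*-=\psi_{c_f}+\vf_{\sg_f}+\xi_{\tau_f}$, where
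\[
c_f(p)=\nu(p)\af_p(f)+\lb(p)f(p),\qquad \sg_f(p)=\lb(p)\af_p(f)+\tau(p)f(p),
\]
and $\tau_f(p)=\tau(p)\af_p(f)+\rho(p)f(p)$. Here $\sg_f$ vanishes on cycles. As $\mu(f,-)$ is central-valued, this proves the ``if'' part.

Conversely, write $f\cdot-=\psi_{c_f}+\vf_{\sg_f}+\xi_{\tau_f}+\zeta_f$ by Theorem~\ref{half-der}. Fix $p=(x,y)$. By \eqref{coord}, $\pi_p(f\cdot g)$ depends on $g$ only through $\pi_p(g)$. By commutativity, it depends on $f$ only through $\pi_p(f)$. Since $\pi_p(e_x)=\bh$ and $\pi_p(e_p)=\be$, the product $\cdot$ induces a unique commutative product on $R^2$. In it, multiplication by $\pi_p(f)$ is
\[
\bh\mapsto\sg_f(p)\bh+c_f(p)\be,\qquad \be\mapsto\tau_f(p)\bh+\sg_f(p)\be.
\]
Take $f=e_x$ and $f=e_p$, and use $\bh\be=\be\bh$. We obtain \eqref{Ap} with
\[
\nu(p)=c_{e_x}(p),\quad\lb(p)=\sg_{e_x}(p),\quad\tau(p)=\tau_{e_x}(p),\quad\rho(p)=\tau_{e_p}(p).
\]
Thus $\nu,\tau,\rho$ are as in \eqref{data}. If $p$ lies on a cycle, choose an edge $q$ of this cycle not containing $x$. Then $\pi_q(e_x)=0$, so $\lb(p)=\sg_{e_x}(p)=\sg_{e_x}(q)=0$. Hence $\lb$ is supported on $X^2_e$. Finally, \eqref{product} holds if and only if $\mu(f,g)=\ve(f\cdot g)=\zeta_f(g)$, and this $\mu$ has the required properties.
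\end{proof}

\begin{thrm}\label{TP}
Let $X$ be any poset and $R$ any commutative unital ring. Formula \eqref{product} gives a bijection between the transposed Poisson structures on $FI(X,R)$ and the tuples $(\nu,\lb,\tau,\rho,\mu)$ as in Lemma~\ref{comm} that satisfy
\begin{gather}
\lb(b)\tau(b)=\nu(b)\rho(b)\quad\text{for all }b\in X^2_e,\label{quadric}\\
\mu\big(f*g+\mu(f,g),\,k\big)=\mu\big(f,\,g*k+\mu(g,k)\big)\quad\text{for all }f,g,k\in L.\label{cocycle}
\end{gather}
\end{thrm}
\begin{proof}
By Lemma~\ref{comm}, we only have to decide when \eqref{product} is associative. Since $Z*L=0$, we have
\[
(f\cdot g)\cdot k=(f*g)*k+\mu(f*g+\mu(f,g),k),
\]
and similarly for $f\cdot(g\cdot k)$. As $L=\ker\ve\oplus Z$, the product $\cdot$ is associative if and only if $*$ is associative and \eqref{cocycle} holds. The maps $\pi_p:(L,*)\to A_p$ are surjective homomorphisms, and they separate the elements of $\ker\ve$. So $*$ is associative if and only if every $A_p$ is. The associator of a commutative algebra is alternating in its outer arguments. Hence it suffices to compute in $A_p$
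\[
(\bh\bh)\be-\bh(\bh\be)=(\nu\rho-\lb\tau)(p)\,\bh,\qquad(\bh\be)\be-\bh(\be\be)=(\lb\tau-\nu\rho)(p)\,\be.\qedhere
\]
\end{proof}

If $R$ is $2$-torsion free, then $\tau=\rho=0$, and by \eqref{sums}
\begin{align}\label{star}
f*g=[f,[g,\nu]]+\sum_b\lb(b)\af_b(f)\af_b(g)h_b+\sum_b\lb(b)\big(\af_b(f)g(b)+f(b)\af_b(g)\big)e_b.
\end{align}
In the language of \cite{KK}, the first summand is a \textit{mutational structure} (with parameter $-\nu$), and the other two form a \textit{$\lb$-structure}; our $h_b$ is $-\mathrm{sgn}_{u_0}(b)e_{V_b}$ in the notation used there. A structure \textit{of Poisson type} is a product $\mu$ as above that is itself associative.

\begin{cor}\label{torsion-free}
Let $R$ be $2$-torsion free. The transposed Poisson structures on $L$ are the sums of a product \eqref{star} and a symmetric bilinear $\mu:L\times L\to Z$ satisfying $\mu([L,L],L)=0$ and \eqref{cocycle}. If $X^2_e=\emptyset$, they are exactly the sums of a mutational structure and a structure of Poisson type.
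\end{cor}
\begin{proof}
Condition \eqref{quadric} is automatic. If $X^2_e=\emptyset$, then $L*L\sst[L,L]$, so \eqref{cocycle} says that $\mu$ is associative.
\end{proof}

Thus \cite[Theorem 3.20]{KK} is correct when $X^2_e=\emptyset$. We now show that this condition is necessary.

\begin{prop}\label{failure}
Let $X$ be connected with $X^2_e\ne\emptyset$, and let $R$ be a field of characteristic different from $2$.
\begin{enumerate}
\item The sum of a $\lb$-structure and a structure of Poisson type need not be associative.
\item Some transposed Poisson structure on $L$ is not isomorphic to any sum of a structure of Poisson type, a mutational structure and a $\lb$-structure.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $b\in X^2_e$. Let $\lb$ be the indicator function of $b$, let $\nu=0$, and write $h=h_b$ and $\af=\af_b$. Then $h*h=h$.

(1) Choose $z$ with $a:=h(z,z)\ne0$, so that $a=\pm1$. The form $\mu(f,g)=f(z,z)g(z,z)$ defines a structure of Poisson type. In the sum we have $h\cdot h=h+\dl$, $h\cdot\dl=a\dl$ and $\dl\cdot\dl=\dl$. Hence $(h\cdot h)\cdot\dl=(a+1)\dl$, whereas $h\cdot(h\cdot\dl)=\dl$.

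(2) Take $\mu(f,g)=\ve(f)\af(g)+\af(f)\ve(g)$. Since $\af(f\cdot g)=\af(f)\af(g)$, we get
\[
\mu(f\cdot g,k)=\ve(f)\af(g)\af(k)+\af(f)\ve(g)\af(k)+\af(f)\af(g)\ve(k).
\]
This is symmetric in $f,g,k$, so \eqref{cocycle} holds. Here $\dl\cdot\dl=0$ and $\dl\cdot h=\dl$, so $Z\cdot Z=0\ne Z\cdot L$. In a sum whose Poisson part is $\mu_1$, however, we have $\dl\cdot f=\mu_1(\dl,f)\dl$. Associativity of $\mu_1$ gives $\mu_1(\dl,f)^2=\mu_1(\dl,\dl)\mu_1(f,f)$. So in such a sum $Z\cdot Z=0$ implies $Z\cdot L=0$.
\end{proof}

\begin{rem}
The gap is in \cite[Lemma 3.17]{KK}, where a $\lb$-structure is said to be orthogonal to all structures of Poisson type. The equality $\dl*L=0$ is only half of orthogonality, since $\mu(L*L,L)$ may be non-zero. For $|X|=2$, the algebra in (2) occurs in the lists of \cite{BFK,KKT}.
\end{rem}

\section{Classification up to isomorphism}

In this section $X$ is connected, of any cardinality, and $R=K$ is a field.

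\subsection{Lie automorphisms}
Here the characteristic of $K$ is arbitrary. We use three kinds of automorphisms of $L$, as in the finite case \cite{FKS}. The first are the conjugations $\Inn_\bt(f)=\bt f\bt^{-1}$ with $\bt\in\dl+J$. They satisfy
\begin{align}\label{inn}
\Inn_\bt(f)-f=[\bt f,\bt^{-1}]\in[L,L].
\end{align}
The second are the maps $\phi_\ell(f)=f+(\ell(f)-\ve(f))\dl$, where $\ell:L\to K$ is linear, $\ell([L,L])=0$ and $\ell(\dl)\ne0$. Note that $\ve\circ\phi_\ell=\ell$. For the third kind, let $J_0$ be the linear span of the $e_p$, $p\in X^2_<$.

\begin{defn}
Let $\theta$ be a permutation of $X^2_<$ and $s:X^2_<\to K^*$. The pair $(\theta,s)$ is \textit{admissible} if
\begin{enumerate}
\item $e_p\mapsto s(p)e_{\theta(p)}$ is an automorphism of the Lie algebra $J_0$;
\item $\af_p\mapsto\af_{\theta(p)}$ extends to a linear automorphism of the span of the $\af_p$.
\end{enumerate}
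\end{defn}

\begin{lem}
For admissible $(\theta,s)$, the formulas
\[
\phi(f)(\theta(p))=s(p)f(p),\quad\af_{\theta(p)}(\phi(f))=\af_p(f),\quad\ve(\phi(f))=\ve(f)
\]
define an automorphism $\phi=\phi_{\theta,s}$ of $L$.
\end{lem}
\begin{proof}
The ideal of $J_0$ generated by $e_q$ is spanned by the $e_p$ with $q\preceq p$. So $\theta$ is an automorphism of $(X^2_<,\preceq)$, and the first formula defines an element of $J$. The diagonal part of $\phi(f)$ exists by (2) and Lemma~\ref{potential}. The inverse of $\phi$ is obtained in the same way from $\theta^{-1}$. By (1) and the second formula, $\phi$ preserves brackets of elements of $D+J_0$. For general $f,g$, formula \eqref{bracket} shows that $\phi([f,g])(\theta(p))$ and $[\phi(f),\phi(g)](\theta(p))$ do not change when the off-diagonal parts of $f$ and $g$ are restricted to $\{q\mid q\preceq p\}$. These restrictions lie in $J_0$, so the two values agree.
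\end{proof}

\begin{lem}\label{roots}
For every automorphism $\phi$ of $L$ there is a permutation $\theta$ of $X^2_<$ with $\af_{\theta(p)}\circ\phi=\af_p$ for all $p$.
\end{lem}
\begin{proof}
Let $p=(x,y)$ and $w=\phi(e_p)\in[L,L]\sst J$. Choose $q$ minimal in the support of $w$. By \eqref{bracket}, the set $N$ of $g\in J$ vanishing at all $r\prec q$ is an ideal of $L$, and $[f,g](q)=\af_q(f)g(q)$ for $g\in N$. Apply $\phi$ to the equalities
\[
[e_x,e_p]=e_p,\quad[e_y,e_p]=-e_p,\quad[e_y,[e_x,[f,e_p]]]=-\af_p(f)e_p
\]
and evaluate at $q$. Since $w\in N$ and $w(q)\ne0$, we get in turn $\af_q(\phi(e_x))=1$, $\af_q(\phi(e_y))=-1$ and $\af_q(\phi(f))=\af_p(f)$. The functionals $\af_q$ are pairwise distinct, so $q=\theta(p)$ is unique. The same argument for $\phi^{-1}$ gives the inverse of $\theta$.
\end{proof}

The conjugating element in the next lemma is the usual one (see \cite{FKS}, and \cite{Kh} for associative automorphisms). The issue is to show that it is finitary.

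\begin{lem}\label{conj}
Let $H$ be an abelian Lie subalgebra of $L$ with $L=H\oplus J$. Then $H=\Inn_\bt(D)$ for some $\bt\in\dl+J$.
\end{lem}
\begin{proof}
For $d\in D$, let $\hat d$ be the element of $H$ with diagonal part $d$. No non-zero $g\in J$ commutes with $H$. Indeed, if $q=(x,y)$ is minimal in the support of $g$, then $[\hat e_x,g](q)=g(q)\ne0$. Applying this to $g=(\hat d-d(v,v)\dl)\hat e_v$, we obtain $\hat d\hat e_v=d(v,v)\hat e_v$. Put $\bt(u,v)=\hat e_v(u,v)$. Then $\bt(v,v)=1$, and for $u<v$
\begin{align}\label{beta}
\big(d(v,v)-d(u,u)\big)\bt(u,v)=\sum_{u<z\le v}\hat d(u,z)\bt(z,v).
\end{align}
If $\bt\in L$, this says that $\hat d\bt=\bt d$, and we are done.

Fix an interval $Y$ of $X$. For $u\in Y$ put $V_u=\{v\in Y\mid v>u,\ \bt(u,v)\ne0\}$, and let $U=\{u\in Y\mid V_u\ne\emptyset\}$. We must show that $U$ and all the $V_u$ are finite. Choose $u'\in V_u$ for each $u\in U$. The edges $(u,u')$ form a forest, because a minimal vertex of a cycle would have two upward edges. Hence there is $d\in D$ with entries $0$ and $1$ such that $d(u,u)\ne d(u',u')$ for all $u\in U$. By \eqref{beta}, for each $u\in U$ there is $z\in Y$ with $z>u$ and $\hat d(u,z)\ne0$. Since $\hat d\in L$, the set $U$ is finite.

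Suppose that some $V_u$ is infinite, and take a maximal such $u\in U$. By \eqref{beta} with $d=e_u$, the set $V_u$ lies in the union of the sets $V_z\cup\{z\}$ over the finitely many $z\in Y$ with $z>u$ and $\hat e_u(u,z)\ne0$. These sets are finite, a contradiction.
\end{proof}

\begin{thrm}\label{aut}
Let $X$ be a connected poset and $K$ a field. Every Lie automorphism of $FI(X,K)$ has the form $\Inn_\bt\circ\phi_{\theta,s}\circ\phi_\ell$.
\end{thrm}
\begin{proof}
Let $\phi$ be an automorphism. It preserves $Z$ and, by Lemma~\ref{roots}, also $J+Z=\bigcap_p\ker\af_p$. Since $D+(J+Z)=L$ and $D\cap(J+Z)=Z$, it follows that $L=\phi(D)\oplus J$. By Lemma~\ref{conj} we may assume that $\phi(D)=D$.

Take $\theta$ from Lemma~\ref{roots}. Evaluating $[\phi(d),\phi(e_p)]=\af_p(d)\phi(e_p)$ at $\theta(q)$ gives
\[
(\af_q(d)-\af_p(d))\,\phi(e_p)(\theta(q))=0\quad\text{for all }d\in D.
\]
Hence $\phi(e_p)=s(p)e_{\theta(p)}$ with $s(p)\in K^*$. The pair $(\theta,s)$ is admissible, since $\phi(J_0)=J_0$ and $\af_{\theta(p)}=\af_p\circ\phi^{-1}$. The automorphism $\psi=\phi_{\theta,s}^{-1}\circ\phi$ fixes every $e_p$ and every $\af_p$, and it preserves $D$. So $\psi(d)-d\in Z$ for $d\in D$. Applying $\psi$ to \eqref{double}, we get $\psi(f)(p)=f(p)$. Thus $\psi(f)-f\in Z$ for all $f$, that is, $\psi=\phi_\ell$ with $\ell=\ve\circ\psi$.
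\end{proof}

\subsection{Standard structures}
From now on $\mathrm{char}(K)\ne2$. By Corollary~\ref{torsion-free}, a transposed Poisson structure is $f\cdot g=f*g+\mu(f,g)\dl$, with parameters $(\nu,\lb,\mu)$. By \eqref{hd}, $[L,L]$ is an ideal of $(L,\cdot)$.

\begin{lem}\label{action}
Let $\phi$ carry the structure with parameters $(\nu,\lb,\mu)$ to the one with parameters $(\nu',\lb',\mu')$.
\begin{enumerate}
\item If $\phi=\phi_\ell$, then $\lb'=\lb$, $\nu'=\nu$ and $\mu'(\phi(f),\phi(g))=\ell(f\cdot g)$.
\item If $\phi=\phi_{\theta,s}$, then $\lb'\circ\theta=\lb$, $\nu'\circ\theta=s\nu$ and $\mu'(\phi(f),\phi(g))=\mu(f,g)$.
\item If $\phi=\Inn_\bt$, then $\lb'=\lb$, $\nu'(p)=\nu(p)+\lb(p)\bt(p)$ and $\mu'=\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\mu(f,g)=\ve(f\cdot g)$. Moreover, if $\af_p(f)=1$, then
\[
\pi_p(f\cdot f)=\big(\lb(p),\ \nu(p)+2\lb(p)f(p)\big).
\]
This gives (1) and (2). Together with \eqref{inn}, it also gives $\lb'=\lb$ and $\mu'=\mu$ in (3).

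Let $p=(x,y)$ and $k=e_x\cdot e_x$. By \eqref{sums}, $[k,\bt]=\sum_b\af_b(k)\bt(b)e_b$. This element is supported on $X^2_m$, so
\[
\Inn_\bt(k)=k-[k,\bt]\bt^{-1}=k-[k,\bt].
\]
Hence $\Inn_\bt(k)(p)=\nu(p)-\lb(p)\bt(p)$. If $\lb(p)\ne0$, then $p$ is a bridge and $\Inn_\bt(e_x)(p)=-\bt(p)$. So in all cases $\nu'(p)-2\lb(p)\bt(p)=\nu(p)-\lb(p)\bt(p)$.
\end{proof}

Let $S=\{b\mid\lb(b)\ne0\}$, and let $K^S$ be the algebra of all functions $S\to K$. Define $\Lb:L\to K^S$ and $\iota:K^S\to L$ by
\[
\Lb(f)(b)=\lb(b)\af_b(f),\qquad\iota(t)=\sum_{b\in S}\lb(b)^{-1}t(b)h_b.
\]
Then $\Lb\circ\iota=\mathrm{id}$. By \eqref{star}, for any $\nu$ and $\mu$,
\begin{align}\label{Lambda}
\Lb(f\cdot g)=\Lb(f)\Lb(g),\qquad f*g\equiv\iota(\Lb(f)\Lb(g))\pmod{[L,L]}.
\end{align}
Consequently,
\begin{align}\label{W}
W:=\iota(K^S)+[L,L]+K\dl=L\cdot L+[L,L]+K\dl.
\end{align}

\begin{defn}
The product $f\cdot g=f*g+\mu(f,g)\dl$ is \textit{standard} if $\nu$ vanishes on $S$ and $\mu$ is of one of the following types:
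\begin{itemize}
\item[(I)] $\mu(f,g)=\ve(f)\ve(g)$;
\item[(II)] $\mu(f,g)=\ve(f)\chi(g)+\chi(f)\ve(g)$, where $\chi=\omega\circ\Lb$ for a non-zero $K$-algebra homomorphism $\omega:K^S\to K$;
\item[(III)] $\mu$ is any symmetric bilinear form with $\mu(W,L)=0$.
\end{itemize}
\end{defn}

\begin{thrm}\label{normal}
Let $X$ be a connected poset and $\mathrm{char}(K)\ne2$. Every standard product is a transposed Poisson structure on $FI(X,K)$, and every transposed Poisson structure on $FI(X,K)$ is isomorphic to a standard one.
\end{thrm}
\begin{proof}
Each of the above forms $\mu$ vanishes on $[L,L]\times L$. In the three types, $\mu(f\cdot g,k)$ equals respectively
\[
\ve(f)\ve(g)\ve(k),\qquad\ve(f)\chi(g)\chi(k)+\chi(f)\ve(g)\chi(k)+\chi(f)\chi(g)\ve(k),\qquad0.
\]
These expressions are symmetric, so \eqref{cocycle} holds.

Now let $\cdot$ be any transposed Poisson structure. Put $\chi=\mu(\dl,-)$, so that $\dl\cdot f=\chi(f)\dl$. Then $\chi([L,L])=0$, and $\chi(f\cdot g)=\chi(f)\chi(g)$ by associativity. We first find $\ell$ such that $\phi_\ell$ brings $\mu$ to one of the three types, using Lemma~\ref{action}(1) and $\ve\circ\phi_\ell=\ell$.

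\textit{Case 1.} $\chi(\dl)\ne0$. Then $\ell=\chi$ gives type (I).

\textit{Case 2.} $\chi=0$. Put $j=\iota(1)$ and $\ell(f)=\ve(f-j\cdot f)$. Then $\ell([L,L])=0$ and $\ell(\dl)=1$. For $w\in W$ we have $w-j\cdot w\in[L,L]+K\dl$ by \eqref{Lambda}. Therefore $\ell(w\cdot g)=\ve((w-j\cdot w)\cdot g)=0$ for all $g$. Since $\phi_\ell(W)=W$, we get type (III).

\textit{Case 3.} $\chi(\dl)=0$ and $\chi\ne0$. If $\Lb(f)=0$, then $f\cdot L\sst[L,L]+K\dl$ by \eqref{Lambda}, so $\chi(f)^2=0$. Hence $\chi=\omega\circ\Lb$ for a non-zero homomorphism $\omega:K^S\to K$. Let $M$ be the span of $[L,L]$ and all the elements $f\cdot g-\chi(f)g-\chi(g)f$. We claim that $\dl\notin M$.

Assume the contrary. Adjoin an identity $1$ to the commutative algebra $(L/[L,L],\cdot)$, and extend $\chi$ and $\Lb$ to unital homomorphisms on the resulting algebra. In this algebra $\dl\ne0$, and our assumption gives
\[
\dl=\sum_{i=1}^nf_ig_i-\gamma1\quad\text{with}\quad\chi(f_i)=\chi(g_i)=0,\ \gamma\in K.
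\]
Applying $\chi$, we find $\gamma=0$. Let $t\in K^S$ be the indicator function of the set of common zeros of $\Lb(f_1),\dots,\Lb(f_n)$. Then $1-t$ lies in the ideal generated by these functions, so $\omega(t)=1$. Let $v$ be the class of $\iota(t)$. Then $v\dl=\dl$ and $\Lb(vf_i)=0$, whence $v^2f_i\in K\dl$. Since $\dl g_i=0$, we obtain $\dl=v^2\dl=\sum_iv^2f_ig_i=0$, a contradiction.

So there is a linear $\ell$ with $\ell(M)=0$ and $\ell(\dl)=1$. It satisfies $\ell(f\cdot g)=\ell(f)\chi(g)+\chi(f)\ell(g)$, and $\chi\circ\phi_\ell=\chi$. This gives type (II).

It remains to apply $\Inn_\bt$ with $\bt=\dl-\sum_{b\in S}\lb(b)^{-1}\nu(b)e_b$. By Lemma~\ref{action}(3), this makes $\nu$ vanish on $S$ and changes neither $\lb$ nor $\mu$.
\end{proof}

\begin{thrm}\label{iso}
Let $X$ be a connected poset and $\mathrm{char}(K)\ne2$. Two standard structures on $FI(X,K)$, with parameters $(\nu,\lb,\mu)$ and $(\nu',\lb',\mu')$, are isomorphic if and only if they are of the same type and there is an admissible pair $(\theta,s)$ such that
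\begin{enumerate}
\item $\lb'(\theta(p))=\lb(p)$ and $\nu'(\theta(p))=s(p)\nu(p)$ for all $p\in X^2_<$;
\item in type {\rm(II)}, $\chi'\circ\phi_{\theta,s}=\chi$;
\item in type {\rm(III)}, there is $\gamma\in K^*$ with $\mu'(\phi_{\theta,s}(f),\phi_{\theta,s}(g))=\gamma\mu(f,g)$ for all $f,g\in L$.
\end{enumerate}
\end{thrm}
\begin{proof}
\textit{The ``if'' part.} By Lemma~\ref{action}(2), $\phi_{\theta,s}$ is an isomorphism in types (I) and (II). In type (III) it carries the first structure to the one with parameters $(\nu',\lb',\gamma^{-1}\mu')$. By Lemma~\ref{action}(1), $\phi_{\gamma\ve}$ carries the latter to the second structure.

\textit{The ``only if'' part.} The three types are characterized by $Z\cdot Z\ne0$, by $Z\cdot Z=0\ne Z\cdot L$, and by $Z\cdot L=0$, respectively. So the type is an invariant. By Theorem~\ref{aut}, an isomorphism has the form $\Phi=\Inn_\bt\circ\phi_{\theta,s}\circ\phi_\ell$. Lemma~\ref{action} gives $\lb'\circ\theta=\lb$, and $\nu'(\theta(p))=s(p)\nu(p)$ for $p\notin S$. For $p\in S$ both sides of the last equality are zero. This proves (1).

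By \eqref{inn}, we have $\ve\circ\Phi=\ell$ and
\begin{align}\label{congr}
\Phi(f)\equiv\phi_{\theta,s}(f)\pmod{[L,L]+K\dl}.
\end{align}
In type (II), applying $\Phi$ to $\dl\cdot f=\chi(f)\dl$ gives $\chi'\circ\Phi=\chi$, and (2) follows from \eqref{congr}. In type (III), put $\gamma=\ell(\dl)$. Then
\[
\mu'(\Phi(f),\Phi(g))=\ell(f\cdot g)=\ell(f*g)+\gamma\mu(f,g).
\]
By \eqref{W}, $\Phi$ maps $W$ onto the corresponding subspace of the second structure. Taking $f=\iota(1)\in W$, we conclude that $\ell(\iota(1)*g)=0$ for all $g$. By \eqref{Lambda}, this means $\ell\circ\iota=0$, and hence $\ell(L*L)=0$. Now (3) follows from \eqref{congr}.
\end{proof}

\begin{rem}
Let $X$ be finite, so that $[L,L]=J$. In type (II), $\omega$ is the evaluation at some $b\in S$, and condition (2) says that $\theta(b)=b'$. In type (III), $\mu$ is a symmetric form on a space of dimension $|X|-1-|S|$. For infinite $S$ there may be other homomorphisms $\omega$, such as limits along non-principal ultrafilters when $K$ is finite.
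\end{rem}

\begin{rem}\label{limits}
Theorem~\ref{TP} also covers disconnected posets and characteristic $2$, but in these cases the isomorphism problem contains further classification problems, which we leave aside. For an antichain $X$, every commutative associative product on $K^X$ is a transposed Poisson structure. In characteristic $2$, every symmetric form on $L/K\dl$ gives one.
\end{rem}

\subsection{Examples}

\begin{exm}
Let $X=\{1<\dots<n\}$. If $n=2$ and $\lb=0$, there are six classes: $\nu(1,2)\in\{0,1\}$, and $\mu$ is $\ve\otimes\ve$, $0$ or $\af_{12}\otimes\af_{12}$. For each $\lb(1,2)\ne0$ there is one class of each of the three types. This agrees with the nine entries of the list for $T_2$ in \cite{KKT}.

If $n>2$, then $X^2_e=\emptyset$, the permutation $\theta$ is the identity or the reflection of the chain, and $s(1,n)$ is arbitrary. A class is given by $\nu(1,n)\in\{0,1\}$ together with either $\mu=\ve\otimes\ve$ or
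\[
\mu=\sum_{i,j=1}^{n-1}m_{ij}\,\af_{i,i+1}\otimes\af_{j,j+1}.
\]
The symmetric matrix $(m_{ij})$ is determined up to a non-zero factor and the substitution $m_{ij}\mapsto m_{n-i,n-j}$.
\end{exm}

\begin{exm}
Let $\G$ be a finite tree. Then $J_0$ is abelian and the $\af_p$ are linearly independent, so every pair $(\theta,s)$ is admissible. A standard structure of type (I) is determined by the multiset of non-zero values of $\lb$ and the number of edges with $\nu\ne0$. In type (II), one of these values of $\lb$ is distinguished in addition. In type (III), one has in addition a symmetric matrix indexed by the edges outside $S$. It is taken up to a non-zero factor and up to the permutations of the index set that preserve the support of $\nu$.
\end{exm}

\begin{exm}
Let $X=\{1,2,3,4,5\}$ with $1,2<3<4,5$. Then $X^2_e=\emptyset$, and $\nu$ is a matrix $(\nu(i,j))$ with $i\in\{1,2\}$ and $j\in\{4,5\}$. The only non-zero brackets in $J_0$ are $[e_{i3},e_{3j}]=e_{ij}$. So an admissible $\theta$ preserves or interchanges the sets $\{(1,3),(2,3)\}$ and $\{(3,4),(3,5)\}$, and $s(i,j)=\pm s(i,3)s(3,j)$ with a common sign. By Theorem~\ref{iso}, if $\nu$ has no zero entry, then
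\[
r=\frac{\nu(1,4)\nu(2,5)}{\nu(1,5)\nu(2,4)}
\]
is an invariant of the mutational structure, up to $r\mapsto r^{-1}$. Over an infinite field there are thus infinitely many non-isomorphic mutational structures on $I(X,K)$. In particular, the normalization $\nu(x,y)\in\{0,1\}$ of \cite[Remarks 3.1 and 3.21]{KK} is not always possible.
\end{exm}

\begin{exm}
Let $X=\{1<2\}$ and $\mathrm{char}(K)=2$. In Theorem~\ref{TP} take $\nu=\tau=0$, $\mu=0$, $\lb=1$ and $\rho=a$. Then $A_{(1,2)}\cong K[t]/(t^2-a)$, which is a field if $a$ is not a square. For $a\ne0$ we have $e_{12}\cdot e_{12}=ah_{(1,2)}\notin[L,L]$, which cannot happen in any other characteristic.
\end{exm}

\end{document}
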